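\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[margin=1.08in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bt}{\widetilde B}
\newcommand{\ee}{\mathbf e}
\newcommand{\jj}{\mathbf j}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Newt}{\operatorname{Newt}}

\title[A short proof of quantum positivity in rank three]{A short proof of quantum Laurent positivity\\ in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

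\begin{document}
\begin{abstract}
We give a short proof that the cluster variables of a skew-symmetrizable quantum cluster algebra of rank three are positive in every seed. The mutation-acyclic case, previously quoted from an unpublished manuscript, is proved here in every rank.
\end{abstract}
\maketitle

\section{Introduction}

A cluster algebra is generated by the variables obtained from one cluster by repeated mutation. Fomin and Zelevinsky showed that each of these variables is a Laurent polynomial in each cluster, and conjectured that no negative coefficient ever occurs \cite{FZ}.

For skew-symmetric exchange matrices the conjecture is a theorem of Lee and Schiffler, first in rank three \cite{LS3} and then in all ranks \cite{LS}. Their method cuts a mutation path into pieces of rank two. The skew-symmetrizable case in geometric type is due to Gross, Hacking, Keel and Kontsevich \cite{GHKK}.

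The same question arises for the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}. In the skew-symmetric case it was answered by Kimura and Qin when there is an acyclic seed \cite{KQ}, and by Davison in general \cite{Davison}. Tang recently treated skew-symmetrizable matrices of rank three \cite[Theorem~1.1]{Tang}. That is the theorem we reprove.

Put $v=q^{1/2}$. A quantum seed of rank $n$ has an integer $m\times n$ exchange matrix $\bt=(b_{ij})$, an integer skew-symmetric form $\Lambda$ on $\Z^m$, and a toric frame $M$, subject to
\begin{equation}\label{eq:seed}
 M(g)M(h)=v^{\Lambda(g,h)}M(g+h),\qquad \bt^T\Lambda=(D\ \ 0),
\end{equation}
where $D=\diag(d_1,\ldots,d_n)$ and all $d_i>0$. Among the generators $X_i=M(\ee_i)$, the first $n$ are the cluster variables of the seed. The rest are frozen and are inverted. Mutation attaches a seed to each vertex $t$ of the $n$-regular tree, and we write $M_t$ for its frame.

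\begin{theorem}\label{thm:A}
In any quantum cluster pattern of rank $n=3$, for all vertices $t_0,t$ and all $j\in\{1,2,3\}$, the cluster variable $M_t(\ee_j)$ is a finite linear combination of the monomials $M_{t_0}(h)$, $h\in\Z^m$, with coefficients in $\N[q^{\pm1/2}]$.
\end{theorem}

The graph of a seed has vertices $1,\ldots,n$ and an arrow $i\to j$ whenever $b_{ij}>0$. A pattern is \emph{mutation-acyclic} if one of its graphs has no oriented cycle, and \emph{mutation-cyclic} otherwise. In \cite{Tang}, both the mutation-acyclic case and the rank-two input for the other case are quoted from a companion manuscript, described there as not yet public. We prove the quoted statement.

\begin{theorem}\label{thm:B}
The conclusion of Theorem~\ref{thm:A} holds for all cluster variables of a mutation-acyclic pattern of any rank.
\end{theorem}

For Theorem~\ref{thm:B}, we read the characters of simple modules over a quiver Hecke algebra as Laurent polynomials in an acyclic seed. They form a basis with positive structure constants. A sorting argument on permutations shows that vertices of their Newton polytopes cannot cancel. This forces cluster monomials, up to frozen factors, into the basis, and positivity follows. No geometry, canonical basis or $R$-matrix is needed.

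In the mutation-cyclic case we keep two ideas from \cite{Tang}: a positive grading, and a decomposition over three adjacent seeds in the spirit of \cite{LS3}. We carry one condition along the path, one mutation at a time: no monomial has negative exponents in both of the directions that were not just mutated. This replaces the tropical separation estimate of \cite[Section~4]{Tang}, with its recursion on ratios, classical specialization and asymptotic analysis. It also makes the decomposition immediate.

We quote only two theorems of \cite{BZ} and the foundational properties of quiver Hecke algebras from \cite{KL1,KL2}. Several ideas are borrowed. The passage from structure constants to Laurent positivity is due to Hernandez and Leclerc \cite{HL}, and it was applied to symmetric quiver Hecke algebras in \cite{KKKO}. Our map $\Psi$ is a version of Feigin's homomorphism, which Berenstein and Rupel connected with acyclic seeds through a doubled Coxeter word \cite{BR}. Lemma~\ref{lem:vertex} is an analogue of the valuative independence of theta functions \cite{CMMM}. Its proof imitates the sum-and-intersection argument for Harder--Narasimhan polytopes \cite{BKT}. For earlier characterizations of cluster variables by Newton polytopes, see \cite{LLS}. We have not seen the companion manuscript and cannot exclude an overlap with its method.

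\medskip
\noindent\textbf{Use of generative AI.}
An AI system found the proofs below and wrote this text.

\section{Quantum seeds and Newton polytopes}
\label{sec:prelim}

\subsection{Mutation and Laurent expansions}
\leavevmode\par
Our conventions are those of \cite[Sections~3--4]{BZ}, and our notation is close to that of \cite{Tang}.

Let $\bt_k$ be the $k$th column of $\bt$, let $[\,\cdot\,]_+$ denote the componentwise positive part, and put $\tau_k^\pm=-\ee_k+[\pm\bt_k]_+$. Since $\tau_k^+-\tau_k^-=\bt_k$, equation \eqref{eq:seed} gives
\begin{equation}\label{eq:pairing}
 \Lambda(\tau_k^+-\tau_k^-,h)=d_kh_k\qquad(h\in\Z^m).
\end{equation}
The mutation $W[k]$ of a seed $W$ has the new variable
\[
 X_k'=M(\tau_k^-)+M(\tau_k^+)
\]
in place of $X_k$. Its matrix has entries $b_{ij}'=-b_{ij}$ if $k\in\{i,j\}$, and $b_{ij}'=b_{ij}+[b_{ik}]_+b_{kj}+b_{ik}[-b_{kj}]_+$ otherwise.

A \emph{cluster monomial} is an element $M_W(h)$, for some seed $W$, with $h_1,\ldots,h_n\ge0$. If $h_1=\cdots=h_n=0$, then $h$ and $M_W(h)$ are called \emph{frozen}, and $M_W(h)$ does not depend on $W$. The quantum cluster algebra $\mathcal A_q$ is the $\Z[v^{\pm1}]$-algebra generated by the cluster monomials. We use the following results.
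\begin{enumerate}
\item[(BZ1)] For every seed $W$, the algebra $\mathcal A_q$ lies in the $\Z[v^{\pm1}]$-span of the $M_W(h)$ \cite[Corollary~5.2]{BZ}.
\item[(BZ2)] If a seed is acyclic, then $\mathcal A_q$ is generated by the frozen monomials and the variables $X_i,X_i'$ $(1\le i\le n)$ of that seed \cite[Theorem~7.5]{BZ}.
\end{enumerate}

Let $\mathcal T_W$ be the $\Q(v)$-span of the $M_W(h)$. It is a domain. For $G=\sum c_hM_W(h)\in\mathcal T_W$, let $\supp_W(G)=\{h:c_h\ne0\}$, and let $\Newt_W(G)$ be the convex hull of this set. We say that $G$ is \emph{positive in $W$} if all $c_h\in\N[v^{\pm1}]$. The sum of the terms with $h_k=r$ is written $[G]_{W,k=r}$, and $[G]_{W,k>0}$ and $[G]_{W,k<0}$ are defined likewise.

\subsection{Degrees across a mutation}
\leavevmode\par
One lemma supplies all the comparisons between seeds that we need.

For $\omega\in\R^m$ and $G\ne0$, let $\deg_{W,\omega}G$ be the maximum of $\omega\cdot h$ on $\supp_W(G)$. Call $\omega$ \emph{generic} if its coordinates are linearly independent over $\Q$. The maximum is then attained at a single vertex of $\Newt_W(G)$, whose coefficient is the \emph{leading coefficient}. Under multiplication, degrees add, and leading coefficients multiply up to a power of $v$.

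Given $W$ and $k$, define $\omega'$ by
\[
 \omega_k'=\max(\omega\cdot\tau_k^-,\ \omega\cdot\tau_k^+),\qquad \omega_j'=\omega_j\quad(j\ne k).
\]
Since $b_{kk}=0$, this is an involution of $\R^m$ that preserves genericity. The seed $W[k]$ defines the same involution.

\begin{lemma}\label{lem:degree}
Let $0\ne G\in\mathcal T_W\cap\mathcal T_{W[k]}$.
\begin{enumerate}
\item[(a)] $[G]_{W,k=r}=[G]_{W[k],k=-r}$ for every $r\in\Z$.
\item[(b)] $\deg_{W,\omega}G=\deg_{W[k],\omega'}G$. If $\omega$ is generic, the two leading coefficients agree up to a power of $v$.
\item[(c)] For $j\ne k$, the least exponent of $X_j$ in $G$ is the same in $W$ and in $W[k]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Below, $H$ and $H_r$ denote Laurent polynomials in the generators common to both seeds.

(a) Grade each torus by the $k$th exponent. Then $X_k'$ is homogeneous, of degree $-1$ in $W$ and degree $1$ in $W[k]$. We may therefore multiply $G$ on the right by a large power of $X_k'$ and assume that $G=\sum_{r\ge0}H_r(X_k')^r$. This sum is the homogeneous decomposition in both seeds.

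(b) By (a), it suffices to treat one homogeneous part. Such a part is $H(X_k')^r$ or $HX_k^r$ with $r\ge0$, and by symmetry we consider the first form. The factor $H$ has the same expansion in both seeds. The factor $X_k'$ has degree $\omega_k'$ in both, and its leading coefficient is $1$ in both when $\omega$ is generic.

(c) Apply (b) to $\omega=-\ee_j$, for which $\omega'=\omega$.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $U$ be a cluster monomial, and let $G\ne0$ belong to the torus of every seed. If $\Newt_W(G)\subseteq\Newt_W(U)$ for one seed $W$, then $G=cU$ for some $c\in\Q(v)$. Up to a power of $v$, the scalar $c$ is the coefficient of $G$ at a vertex of $\Newt_W(G)$.
\end{corollary}
\begin{proof}
Write $U=M_S(h)$. We have $\deg_{W,\omega}G\le\deg_{W,\omega}U$ for all $\omega$. Applying Lemma~\ref{lem:degree}(b) along the path from $W$ to $S$ gives $\deg_{S,\omega}G\le\omega\cdot h$ for all $\omega$. Hence $\supp_S(G)=\{h\}$. For the last assertion, follow the leading coefficient for one generic $\omega$ along the same path.
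\end{proof}

\section{A vertex lemma for quiver Hecke modules}
\label{sec:hecke}

\subsection{Quiver Hecke algebras}
\leavevmode\par
We list the facts that we take from Khovanov and Lauda.

A \emph{Cartan datum} is a finite set $I$ with a symmetric pairing such that $i\cdot i\in2\Z_{>0}$ and $2(i\cdot j)/(i\cdot i)\in\Z_{\le0}$ for $i\ne j$. It determines graded $\Q$-algebras $R(\nu)$, $\nu\in\N[I]$ \cite{KL2}. Put $R=\bigoplus_\nu R(\nu)$. The algebra $R(\nu)$ is generated by orthogonal idempotents $1_\jj$, one for each word $\jj$ of content $\nu$, by commuting elements $x_r$ that commute with the $1_\jj$, and by crossings $\psi_r$. The element $\psi_r1_\jj$ has degree $-j_r\cdot j_{r+1}$.

A permutation $w$ acts on words by moving the letter in position $r$ to position $w(r)$. A reduced expression for $w$ gives a product of crossings $\psi_w$, and $\psi_w1_\jj=1_{w\jj}\psi_w$. All our modules are graded and finite-dimensional. We write $\dim_v$ for graded dimension, $L\circ L'$ for the module induced from $L\otimes L'$, and $[a]_i!$ for the balanced quantum factorial in $v^{i\cdot i/2}$.

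The first three facts are in \cite[Sections~2.2, 2.3 and~2.6]{KL1}, and are extended to all Cartan data in \cite{KL2}.
\begin{enumerate}
\item[(KL1)] $R(ai)$ is the nil-Hecke algebra, a graded matrix algebra over a positively graded polynomial ring. Up to shift it has one simple module, of graded dimension $[a]_i!$.
\item[(KL2)] For any choice of reduced expressions, $1_\jj R1_\jj$ is spanned by the elements $\psi_wf1_\jj$, where $w\jj=\jj$ and $f$ is a monomial in the $x_r$.
\item[(KL3)] $\dim_v1_\jj(L\circ L')$ is the sum of $v^{-e}\dim_v(1_{\jj'}L)\dim_v(1_{\jj''}L')$ over all ways to split the positions of $\jj$ into two subwords $\jj',\jj''$. Here $e$ is the sum of $j_r\cdot j_s$ over the positions $r$ of $\jj'$ and $s$ of $\jj''$ with $r>s$.
\item[(KL4)] Let $v$ act on the Grothendieck ring of modules by the grading shift. After extension of scalars to $\Q(v)$, this ring is generated under $\circ$ by the one-dimensional $R(i)$-modules $L(i)$, $i\in I$.
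\end{enumerate}
Fact (KL4) is the dual form of \cite[Theorem~8]{KL2}. That theorem identifies the extended Grothendieck group with the graded dual of Lusztig's algebra $\mathbf f$, whose generators are denoted $\theta_i$. The class of $L(j_1)\circ\cdots\circ L(j_r)$ becomes a nonzero multiple of $(\,\cdot\,,\theta_{j_1}\cdots\theta_{j_r})$. These functionals span because the form on $\mathbf f$ is nondegenerate.

\subsection{Supports along a fixed word}
\leavevmode\par
We now fix a word $(i_1,\ldots,i_\ell)$ in $I$ and attach to each module a finite subset of $\N^\ell$.

For $\alpha\in\N^\ell$, let $1_\alpha$ be the idempotent of the word $i_1^{\alpha_1}\cdots i_\ell^{\alpha_\ell}$. Let $N_\alpha\subseteq1_\alpha R1_\alpha$ be the subalgebra $R(\alpha_1i_1)\otimes\cdots\otimes R(\alpha_\ell i_\ell)$. By (KL1), it has one simple module up to shift, of graded dimension $\prod_k[\alpha_k]_{i_k}!$. Hence
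\[
 \mu_\alpha(L)=\frac{\dim_v1_\alpha L}{\prod_k[\alpha_k]_{i_k}!}\in\N[v^{\pm1}].
\]
The \emph{support} of $L$ is $\{\alpha:1_\alpha L\ne0\}$.

Let $\beta_{kl}$ equal $i_k\cdot i_l$ for $k>l$, $\frac12i_k\cdot i_k$ for $k=l$, and $0$ for $k<l$. Then
\begin{equation}\label{eq:shuffle}
 \mu_\alpha(L\circ L')=\sum_{\alpha'+\alpha''=\alpha}
 v^{-\sum_{k,l}\beta_{kl}\alpha_k'\alpha_l''}\,\mu_{\alpha'}(L)\,\mu_{\alpha''}(L').
\end{equation}
To see this, group the splittings in (KL3) by the numbers $\alpha_k'$ of letters that $\jj'$ takes from the blocks $i_k^{\alpha_k}$. Pairs of positions in different blocks give the terms with $k>l$. The choices inside block $k$ sum to $v^{-\beta_{kk}\alpha_k'\alpha_k''}[\alpha_k]_{i_k}!/([\alpha_k']_{i_k}!\,[\alpha_k'']_{i_k}!)$.

\begin{lemma}\label{lem:vertex}
Let $L_1,\ldots,L_p$ be simple modules, no two isomorphic up to shift. Let $\alpha$ be a vertex of the convex hull of the union of their supports. Then exactly one $\mu_\alpha(L_j)$ is nonzero, and it is a power of $v$.
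\end{lemma}
\begin{proof}
Put $L=\bigoplus_jL_j$. For a position $r$ of the word $i_1^{\alpha_1}\cdots i_\ell^{\alpha_\ell}$, let $\kappa(r)\in\{1,\ldots,\ell\}$ be the index of its block. Let $w$ be a permutation fixing this word. If $\kappa\circ w=\kappa$, then $\psi_wf1_\alpha\in N_\alpha$ for all monomials $f$. We show that otherwise $\psi_wf1_\alpha$ kills $L$ for all $f$, provided the reduced expression of $w$ is chosen suitably.

Define
\[
 \kappa^-=\min(\kappa,\kappa\circ w),\qquad
 \kappa^+=\max(\kappa,\kappa\circ w),\qquad
 \alpha_k^\pm=\#\{r:\kappa^\pm(r)=k\}.
\]
Then $\alpha^-+\alpha^+=2\alpha$. Also $\alpha^-\ne\alpha^+$, because $\sum_r\kappa^-(r)<\sum_r\kappa^+(r)$. A vertex is not the midpoint of two distinct points of the support, so $1_{\alpha^\epsilon}L=0$ for some sign $\epsilon$.

Let $u$ be the permutation that sorts the positions by the value of $\kappa^\epsilon$, keeping ties in their original order. Since $w$ fixes the word, the letter in position $r$ is $i_{\kappa^\epsilon(r)}$. Thus $u$ carries the word of $\alpha$ to the word of $\alpha^\epsilon$. If $r<s$ and $w(r)<w(s)$, then $\kappa^\epsilon(r)\le\kappa^\epsilon(s)$, and so $u(r)<u(s)$. Every inversion of $u$ is therefore an inversion of $w$. Consequently, reduced expressions for $wu^{-1}$ and $u$ concatenate to a reduced expression for $w$. With this choice,
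\[
 \psi_wf1_\alpha=\psi_{wu^{-1}}\,1_{\alpha^\epsilon}\,\psi_uf1_\alpha,
\]
which kills $L$.

By (KL2), each element of $1_\alpha R1_\alpha$ now acts on $1_\alpha L$ as some element of $N_\alpha$ does. As for any idempotent, the nonzero spaces $1_\alpha L_j$ are simple $1_\alpha R1_\alpha$-modules, no two isomorphic up to shift. So they have the same properties over $N_\alpha$. But $N_\alpha$ has only one simple module up to shift, and the lemma follows.
\end{proof}

\section{A positive basis at an acyclic seed}
\label{sec:acyclic}

In this section we prove Theorem~\ref{thm:B}. Fix an acyclic seed $W$, and number its mutable directions so that
\begin{equation}\label{eq:order}
 b_{ij}\le0\le b_{ji}\qquad(1\le i<j\le n).
\end{equation}

We first add $2n$ central frozen generators: append the blocks $I_n$ and $-I_n$ below $\bt$, and replace $\Lambda$ by $\Lambda\oplus0$. Condition \eqref{eq:seed} persists. In every seed, the first $m$ rows of the matrix and the commutation relations of the first $m$ generators are the original ones. Hence setting the new generators equal to $1$ turns each exchange relation, written as a formula for $X_kX_k'$, into the original relation. On the torus of any seed $S$, this substitution is a ring homomorphism that preserves positivity. By (BZ1) and induction on the distance from $S$, it sends each cluster variable to the original one. So it suffices to treat the enlarged pattern.

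For the rest of the section, $M=M_W$, $\tau_i^\pm$ and $\mathcal A_q$ refer to the enlarged pattern, whose lattice is $\Z^\ell$ with $\ell=m+2n$. Each $\tau_i^\pm$ involves its own new coordinate, so
\[
 (z_1,\ldots,z_\ell)=(\tau_1^-,\ldots,\tau_n^-,\ \ee_1,\ldots,\ee_m,\ \tau_1^+,\ldots,\tau_n^+)
\]
is a basis of $\Z^\ell$. Let $A$ be the $\Q(v)$-algebra generated by $X_1,\ldots,X_m$ and $X_1',\ldots,X_n'$. By (BZ1), it lies in the torus of every seed.

\begin{proposition}\label{prop:basis}
The algebra $A$ has a basis $\mathcal B$ whose structure constants lie in $\N[v^{\pm1}]$. Every cluster monomial that belongs to $A$ is a power of $v$ times an element of $\mathcal B$.
\end{proposition}
\begin{proof}
Take $I=\{1,\ldots,n\}\sqcup\{\bar1,\ldots,\bar m\}$, with
\[
 i\cdot i=2d_i,\qquad i\cdot j=-d_i|b_{ij}|\ \ (i\ne j),\qquad
 i\cdot\bar\jmath=-d_i\delta_{ij},\qquad \bar\imath\cdot\bar\jmath=2\delta_{ij}.
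\]
This is a Cartan datum, because $d_ib_{ij}=-d_jb_{ji}$ by \eqref{eq:seed}. Apply Section~\ref{sec:hecke} to the word
\[
 (i_1,\ldots,i_\ell)=(1,\ldots,n,\ \bar1,\ldots,\bar m,\ 1,\ldots,n),
\]
and define a $\Z[v^{\pm1}]$-linear map on the Grothendieck group by
\[
 \Psi(L)=\sum_{\alpha\in\N^\ell}\mu_\alpha(L)\,M(\alpha_1z_1+\cdots+\alpha_\ell z_\ell).
\]
Then $\Psi(L(i))=X_i'$ and $\Psi(L(\bar\jmath))=X_j$.

We claim that $\gamma_{kl}=\Lambda(z_k,z_l)+\beta_{kl}$ depends only on the letters $i_k$ and $i_l$. Since $\gamma_{kl}+\gamma_{lk}=i_k\cdot i_l$, it suffices to vary the first index. Let $k<k'$ be the two positions of a letter $i\in\{1,\ldots,n\}$. By \eqref{eq:pairing},
\[
 \gamma_{k'l}-\gamma_{kl}=d_i(z_l)_i+(\beta_{k'l}-\beta_{kl}).
\]
For $j\ne i$ we have $(\tau_j^\pm)_i=[\pm b_{ij}]_+$. Using \eqref{eq:order}, we find that the two summands are
\[
 \begin{array}{c|ccc}
 & l\in\{k,k'\} & k<l<k' & \text{otherwise}\\ \hline
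 d_i(z_l)_i & -d_i & -i\cdot i_l & 0\\
 \beta_{k'l}-\beta_{kl} & d_i & i\cdot i_l & 0
 \end{array}
\]
and the claim follows. For an $R(\nu)$-module $L$ and an $R(\nu')$-module $L'$, the integer $e=\sum\gamma_{kl}\alpha_k'\alpha_l''$ is therefore the same for all $\alpha',\alpha''$ in their respective supports. Comparing \eqref{eq:seed} with \eqref{eq:shuffle} gives
\begin{equation}\label{eq:product}
 \Psi(L)\Psi(L')=v^e\,\Psi(L\circ L').
\end{equation}

Choose one simple module in each class up to shift, and let $\mathcal B$ be the family of their nonzero images under $\Psi$. By (KL4) and \eqref{eq:product}, its span is exactly $A$. A composition series of $L\circ L'$ expresses $\Psi(L)\Psi(L')$ as an $\N[v^{\pm1}]$-combination of $\mathcal B$.

Consider a sum $G=\sum c_EE$ over a nonempty finite subfamily of $\mathcal B$, with all $c_E\ne0$. Since the $z_k$ are linearly independent, Lemma~\ref{lem:vertex} shows that each vertex of the convex hull of $\bigcup_E\supp_W(E)$ occurs in exactly one $E$. It therefore occurs in $G$. Thus $G\ne0$, so $\mathcal B$ is a basis. Moreover $\Newt_W(E)\subseteq\Newt_W(G)$ for every $E$ in the sum.

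If $G$ is a cluster monomial, Corollary~\ref{cor:rigid} gives $E=cG$ for any such $E$. The vertex coefficients of $E$ are powers of $v$, by Lemma~\ref{lem:vertex} for a single module. Hence $c$ is a power of $v$.
\end{proof}

\begin{lemma}\label{lem:frozen}
Given finitely many elements $G\in\mathcal A_q$, there is a frozen monomial $P\in A$ such that all the products $PG$ lie in $A$.
\end{lemma}
\begin{proof}
Let $\Gamma$ be the monoid of all $h\in\Z^\ell$ with $h_1,\ldots,h_n\ge0$ and $M(h)\in A$. Suppose that $h\in\Gamma$ and $h_i>0$ for some $i\le n$. Both $M(h)X_i'$ and $X_i'M(h)$ are combinations of $M(h+\tau_i^-)$ and $M(h+\tau_i^+)$. By \eqref{eq:pairing}, the determinant of their coefficients is $\pm(v^{d_ih_i}-v^{-d_ih_i})\ne0$. Therefore $h+\tau_i^\pm\in\Gamma$. In particular, $\Gamma$ contains $\ee_1,\ldots,\ee_m$ and all $\ee_i+\tau_i^\pm$, so it generates the group $\Z^\ell$.

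By \eqref{eq:order}, the first nonzero coordinate of $\tau_i^+$ is $(\tau_i^+)_i=-1$. Hence there is a projection $\pi$ of $\Z^\ell$ onto the lattice of frozen vectors whose kernel is spanned by the $\tau_i^+$. Starting from $h\in\Gamma$, add $\tau_1^+$ until the first coordinate vanishes, then $\tau_2^+$ until the second vanishes, and so on. We stay in $\Gamma$ and end at $\pi(h)$. Thus $\pi(\Gamma)\subseteq\Gamma$, and every frozen vector is a difference of two frozen elements of $\Gamma$.

This proves the lemma for a single frozen monomial $G$. Taking the product of the multipliers proves it for finitely many. Frozen monomials commute with $X_i$ and $X_i'$ up to powers of $v$. So (BZ2) writes any $G\in\mathcal A_q$ as a finite sum of frozen monomials times elements of $A$, and the general case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $F=\sum c_hM_S(h)$ be the expansion of a cluster variable in a seed $S$. Choose $g\in\N^\ell$ such that $M_S(h+g)$ is a cluster monomial for every $h\in\supp_S(F)$. By Lemma~\ref{lem:frozen}, there is a frozen monomial $P\in A$ such that $PF$, $PM_S(g)$ and all the $PM_S(h+g)$ lie in $A$. For suitable integers $e_h$,
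\[
 (PF)\,\bigl(PM_S(g)\bigr)=\sum_{h\in\supp_S(F)}v^{e_h}c_h\,P^2M_S(h+g).
\]
Up to powers of $v$, the two factors on the left and the elements $P^2M_S(h+g)$ are cluster monomials in $A$. By Proposition~\ref{prop:basis}, they are elements of $\mathcal B$ up to powers of $v$, and different $h$ give different elements. Each $c_h$ is thus a power of $v$ times a structure constant, so $c_h\in\N[v^{\pm1}]$.
\end{proof}

\section{Induction along a reduced path}
\label{sec:induction}

It remains to treat a mutation-cyclic pattern of rank three. The graph of every seed is then a directed three-cycle.

The \emph{$a,b$ pattern through $W$} consists of the seeds reached from $W$ by mutations in the two directions $a$ and $b$. We call it a \emph{pair pattern}. A monomial $M_W(h)$ with $h_a,h_b\ge0$ is an \emph{$a,b$ monomial} of $W$.

\begin{corollary}\label{cor:pair}
An $a,b$ monomial of $W$ is positive in every seed of the $a,b$ pattern through $W$.
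\end{corollary}
\begin{proof}
Delete the remaining column of the exchange matrix and regard its variable as frozen. This makes the $a,b$ pattern a quantum cluster pattern of rank two, which is acyclic. By Theorem~\ref{thm:B}, $X_a$ and $X_b$ are positive in all its seeds. So are the other generators and their inverses, and products of positive elements are positive.
\end{proof}

\begin{lemma}\label{lem:grading}
If $F$ is a cluster variable and $h\in\supp_W(F)$, then at least one of $h_1,h_2,h_3$ is positive.
\end{lemma}
\begin{proof}
Call $\omega\in\R^m$ \emph{balanced} at a seed if $\omega_j=0$ for $j>3$ and $\omega^T\bt=0$. Each column of the principal part $B=(b_{ij})_{i,j\le3}$ has one positive and one negative entry off the diagonal. Hence the coordinates $\omega_1,\omega_2,\omega_3$ of a balanced vector have the same sign.

Suppose that $\omega$ is balanced, and mutate in direction $k$. Then $\omega\cdot\tau_k^-=\omega\cdot\tau_k^+$, so $(-\omega)'=-\omega'$. The vector $\omega'$ is balanced at the new seed. Indeed, $\omega'\cdot\bt_k'=-\omega\cdot\bt_k=0$, and for $j\ne k$ the mutation rule gives
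\[
 \omega'\cdot\bt_j'=\bigl(-\omega_k+\omega\cdot[\bt_k]_+-\omega_k'\bigr)b_{kj}=0.
\]
Two mutable coordinates are unchanged, so the common sign is preserved.

Now start at a seed in which $F=X_i$. There $\det B=0$, because $DB$ is skew-symmetric of odd size. So there is a balanced $\omega$ with $\omega_1,\omega_2,\omega_3>0$. Mutating it along the path to $W$ produces a balanced $\eta$ with $\eta_1,\eta_2,\eta_3>0$. Lemma~\ref{lem:degree}(b) gives $\deg_{W,-\eta}F=-\omega_i$, and hence $\eta\cdot h\ge\omega_i>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
By Theorem~\ref{thm:B}, we may assume that the pattern is mutation-cyclic. Fix a cluster variable $F$. For $\{a,b,c\}=\{1,2,3\}$, call the pair $(W,c)$ \emph{good} if
\begin{enumerate}
\item[(i)] no $h\in\supp_W(F)$ has both $h_a<0$ and $h_b<0$, and
\item[(ii)] $F$ is positive in every seed of the three pair patterns through $W$.
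\end{enumerate}
If the seed $S$ contains $F$, then $(S,c)$ is good for every $c$, by Corollary~\ref{cor:pair}. Every seed is reached from $S$ by a reduced path, that is, one whose consecutive labels differ. It therefore suffices to show that if $(W,c)$ is good, $a\ne c$ and $V=W[a]$, then $(V,a)$ is good. Let $b$ be the third direction.

For (i), suppose that $h\in\supp_V(F)$ has $h_b<0$ and $h_c<0$. Lemma~\ref{lem:grading} gives $h_a>0$. So $h$ is an exponent of $[F]_{V,a>0}$, which equals $[F]_{W,a<0}$ by Lemma~\ref{lem:degree}(a). Since $(W,c)$ is good, this element has no negative $b$ exponent in $W$. By Lemma~\ref{lem:degree}(c) it has none in $V$, a contradiction.

For (ii), note that the $a,b$ and $a,c$ patterns through $V$ also pass through $W$. Thus $F$ is positive on them, and in particular in $V$, $V[b]$ and $V[c]$. Let $F_0$ be the sum of the terms of $F$ in $V$ with $h_b,h_c\ge0$. By (i) for $(V,a)$ and Lemma~\ref{lem:degree}(a),
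\[
 F=F_0+[F]_{V,b<0}+[F]_{V,c<0}=F_0+[F]_{V[b],b>0}+[F]_{V[c],c>0}.
\]
The second summand has no negative $c$ exponent in $V$, hence none in $V[b]$ by Lemma~\ref{lem:degree}(c). Likewise, the third has no negative $b$ exponent in $V[c]$. The three summands are therefore $\N[v^{\pm1}]$-combinations of $b,c$ monomials of $V$, $V[b]$ and $V[c]$, respectively. By Corollary~\ref{cor:pair}, $F$ is positive on the $b,c$ pattern through $V$. So $(V,a)$ is good.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKT}
P.~Baumann, J.~Kamnitzer and P.~Tingley, \emph{Affine Mirkovi\'c--Vilonen polytopes}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{120} (2014).

\bibitem{BR}
A.~Berenstein and D.~Rupel, \emph{Quantum cluster characters of Hall algebras}, Selecta Math. (N.S.) \textbf{21} (2015).

\bibitem{BZ}
A.~Berenstein and A.~Zelevinsky, \emph{Quantum cluster algebras}, Adv. Math. \textbf{195} (2005), 405--455.

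\bibitem{CMMM}
M.-W.~Cheung, T.~Magee, T.~Mandel and G.~Muller, \emph{Valuative independence and cluster theta reciprocity}, arXiv:2505.09585.

\bibitem{Davison}
B.~Davison, \emph{Positivity for quantum cluster algebras}, Ann. of Math. (2) \textbf{187} (2018).

\bibitem{FZ}
S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002).

\bibitem{GHKK}
M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{HL}
D.~Hernandez and B.~Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010).

\bibitem{KKKO}
S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018).

\bibitem{KL1}
M.~Khovanov and A.~D.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009); arXiv:0803.4121.

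\bibitem{KL2}
M.~Khovanov and A.~D.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011); arXiv:0804.2080.

\bibitem{KQ}
Y.~Kimura and F.~Qin, \emph{Graded quiver varieties, quantum cluster algebras and dual canonical basis}, Adv. Math. \textbf{262} (2014).

\bibitem{LLS}
K.~Lee, L.~Li and R.~Schiffler, \emph{Newton polytopes of rank 3 cluster variables}, arXiv:1910.14372.

\bibitem{LS3}
K.~Lee and R.~Schiffler, \emph{Positivity for cluster algebras of rank 3}, Publ. Res. Inst. Math. Sci. \textbf{49} (2013).

\bibitem{LS}
K.~Lee and R.~Schiffler, \emph{Positivity for cluster algebras}, Ann. of Math. (2) \textbf{182} (2015).

\bibitem{Tang}
Q.~Tang, \emph{Quantum Laurent positivity in rank three}, arXiv:2609.30387.

\end{thebibliography}
\end{document}
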